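\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\D}{\mathcal D}

\numberwithin{equation}{section}

\begin{document}

\title[Disk complexes of lens spaces]{Higher connectivity of disk complexes and the topological index of Heegaard surfaces of lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The disk complex of a Heegaard surface is spanned by the curves that bound disks in either of the two handlebodies. We study this complex for the Heegaard surfaces of lens spaces in every genus. We show that the complex for the genus-$g$ surface of any lens space is $(g-2)$-connected, and that this is best possible for every $g$. In fact, if the two meridians of the genus one splitting are at distance at least $g+2$ in the Farey graph, then the sphere of dimension $g-1$ is a homotopy retract of the complex. The genus-$g$ Heegaard surface of such a lens space therefore has topological index exactly $g$, whereas that of the $3$-sphere has index $2g-1$.
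\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

A {\it Heegaard splitting} of a closed orientable $3$-manifold is a decomposition into two handlebodies along a closed surface, the {\it Heegaard surface}.
By Bonahon and Otal \cite{BO}, a lens space has exactly one Heegaard surface of each genus $g\geq 1$, up to isotopy.
The symmetries of a splitting form its {\it Goeritz group}, which is usually studied through its action on complexes of disks.
In genus two these complexes are well understood.
Cho treated the $3$-sphere \cite{C} and the lens spaces $L(p,1)$ \cite{C2}.
Cho and Koda \cite{CK} proved that the primitive disk complex for $L(p,q)$, $1\leq q\leq p/2$, is connected exactly when $p\equiv\pm1\pmod q$, and they obtained presentations of the genus-$2$ Goeritz groups in \cite{CK} and \cite{CK2}.
These arguments rely on a tree dual to the complex of non-separating disks of a genus-$2$ handlebody, and no such tree is available in higher genus.

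In arbitrary genus the basic object is the {\it disk complex} $\D(\Sigma)$ of the Heegaard surface $\Sigma$, which is spanned by the disks of both handlebodies.
The disks of one handlebody span a contractible complex \cite{Mc}, so the topology of $\D(\Sigma)$ records how the two sides interact.
Bachman \cite{B} called $\Sigma$ {\it topologically minimal} if $\D(\Sigma)$ is not contractible, and defined its {\it topological index} to be the least $n$ for which $\pi_{n-1}(\D(\Sigma))$ is non-trivial.
Strongly irreducible surfaces are those of index one.
The genus-$g$ Heegaard surface of the $3$-sphere has index $2g-1$, by work of Appel and of Campisi and Torres \cite{CT}.
Iguchi gave another proof in \cite{I}, where this fact is the starting point of an approach to Powell's conjecture.
To our knowledge, the index has not been determined in the literature for a Heegaard surface of genus at least three of any lens space.

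The first goal of this work is a connectivity theorem that is uniform over all lens spaces.
We show that {\it the disk complex of the genus-$g$ Heegaard surface of any lens space is $(g-2)$-connected} (Theorem \ref{thm:connectivity}).
In particular, for $g\geq3$ the Goeritz group acts on a simply connected complex, which is the setting of Brown's method \cite{Br} for presenting a group by its isotropy subgroups.

The second goal is to show that this range is sharp in every genus, so that the behavior of the $3$-sphere does not persist.
Let $d(p,q)$ be the distance in the Farey graph between the two meridians of the genus one splitting of $L(p,q)$.
We show that {\it the genus-$g$ Heegaard surface of $L(p,q)$ is topologically minimal of index exactly $g$ whenever $d(p,q)\geq g+2$} (Theorem \ref{thm:index}).
For $g=2$ the hypothesis reads $p\not\equiv\pm1\pmod q$, the condition appearing in \cite{CK}.
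For any given $g$ it is satisfied as soon as $q/p$ has a long continued fraction with partial quotients at least two (Corollary \ref{cor:examples}).
We do not determine the index when $d(p,q)\leq g+1$, and we do not claim that the bound $g+2$ is optimal.
Nor do we obtain finite generating sets for Goeritz groups.

The proof of the first theorem uses generic families of functions on $\Sigma$.
This technique goes back to Ivanov's work on the curve complex \cite{Iv}, and it was applied to disk complexes by Bachman \cite{B} and, for sweep-outs by spheres, by Iguchi \cite{I}.
An innermost curve on a sphere always gives a disk, but a curve on a torus need not.
We handle this by an induction over the subsurfaces cut off by solid tori, in which one parameter pays for at most two saddles.
For the second theorem we view $\Sigma$ as $g$ parallel tori joined by tubes and map $\D(\Sigma)$ to the boundary of a $g$-simplex.
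Maps of disk complexes onto spheres were used to bound the index by Bachman and Johnson \cite{BJ} and by Lee \cite{L}.
Our Lemma \ref{lem:rectangle} is a variant, for the one-holed torus, of an estimate of Masur and Schleimer \cite{MS} for disks in $I$-bundles.

\smallskip

Throughout the paper, $L=L(p,q)$ is a lens space with $p\geq2$, and $(V,W;\Sigma)$ is a Heegaard splitting of $L$ of genus $g\geq2$.
Thus $L$ is irreducible, and $\pi_1(\Sigma)$ maps onto the non-trivial group $\pi_1(L)$.
A solid torus $Y\subset L$ is called {\it standard} if the closure $\cl(L-Y)$ is also a solid torus.
We write $D^k$ for the closed unit ball in $\mathbb R^k$ and $S^{k-1}$ for its boundary, so that $S^{-1}$ is empty.

\section{Disk complexes}
\label{sec:disk_complexes}

An essential simple closed curve on $\Sigma$ is a {\it meridian} if it bounds a disk in $V$ or in $W$.
The vertices of $\D(\Sigma)$ are the isotopy classes of meridians, and a set of vertices spans a simplex if they have pairwise disjoint representatives.
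One may also take the disks themselves as vertices.
A curve bounding disks on both sides is then replaced by two adjacent vertices with the same other neighbors, which does not change the homotopy type.

For a space $X$, let $\ind X$ be the least $n\geq0$ such that some map $S^{n-1}\to X$ does not extend over $D^n$, and put $\ind X=\infty$ if there is no such $n$.
So $\ind X\geq n$ means that $X$ is $(n-2)$-connected, and the topological index of $\Sigma$ is $\ind\D(\Sigma)$ when this number is finite.

\begin{lemma}
\label{lem:planar}
Let $P\subset L$ be a compact connected planar surface transverse to $\Sigma$, with $\partial P\subset\Sigma$.
Suppose that a component $c$ of $\partial P$ is essential in $\Sigma$, and that all other components of $P\cap\Sigma$ are inessential in $\Sigma$.
Then $c$ is a meridian.
If $P$ misses a circle $K\subset L-\Sigma$, then $c$ bounds a disk in $V$ or $W$ that misses $K$.
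\end{lemma}

\begin{proof}
The closure of the component of $P-\Sigma$ adjacent to $c$ lies in one handlebody, say $V$, and its other boundary circles bound disks in $\Sigma$.
So $c$ is null-homotopic in $V-K$, and Dehn's lemma applies.
\end{proof}

In particular, if a sphere or the interior of a disk meets $\Sigma$ transversely in circles, some of which are essential in $\Sigma$, then an innermost one among the essential circles is a meridian.

Let $Q$ be a compact subsurface of $\Sigma$.
The inessential components of $\partial Q$ bound disks in $\Sigma$, and the maximal ones among these disks are disjoint.
Cut $\Sigma$ along the essential components of $\partial Q$.
After the maximal disks are removed, each piece lies either in $Q$ or in $\cl(\Sigma-Q)$.
We denote by $[Q]$ the union of the pieces of the first kind, and put
\[
\|Q\|=-\chi([Q])\geq0 .
\]
Let $\D(Q)$ be the full subcomplex of $\D(\Sigma)$ spanned by the meridians that can be isotoped into $Q$.
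The following facts are immediate from the definitions.
\begin{enumerate}
\item[(F1)] If $Q$ is cut along disjoint circles into $Q_1$ and $Q_2$, then $\|Q\|=\|Q_1\|+\|Q_2\|$.
\item[(F2)] The complex $\D(Q)$ depends only on the isotopy class of $[Q]$, and $Q'\subset Q$ implies $\D(Q')\subset\D(Q)$. If a component of $\partial Q$ is a meridian, then $\D(Q)$ is a cone.
\item[(F3)] If $[Q]=\Sigma$, then the fundamental group of some component of $Q$ maps onto $\pi_1(\Sigma)$. This component is not contained in a $3$-ball in $L$.
\end{enumerate}

\begin{lemma}
\label{lem:clean}
Let $Y$ be a standard solid torus with $\partial Y$ transverse to $\Sigma$, and let $Q=\Sigma\cap Y$.
Suppose that some component of $\partial Q$ is essential in $\Sigma$, and that none is a meridian.
Then $Y$ can be isotoped, without changing $[Q]$, so that every component of $\partial Q$ is essential both in $\Sigma$ and in $\partial Y$.
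In this position $\|Q\|$ is even, and every vertex of $\D(Q)$ bounds a disk in $V\cap\Int Y$ or in $W\cap\Int Y$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:planar}, the components of $\partial Q$ that are essential in $\Sigma$ are essential in $\partial Y$.
Suppose that some component is essential in $\partial Y$ and inessential in $\Sigma$.
Then $\partial Y$ contains an annulus, bounded by one curve of this kind and one curve essential in $\Sigma$, whose interior meets $\Sigma$ only in curves that are inessential in both surfaces.
Lemma \ref{lem:planar} shows that a component of $\partial Q$ is a meridian, a contradiction.
Hence each component is essential in both surfaces or in neither.

Take a component of the second kind that is innermost in $\Sigma$, and let $E\subset\Sigma$ and $E'\subset\partial Y$ be the disks it bounds.
The sphere $E\cup E'$ bounds a $3$-ball.
This ball does not contain $\partial Y-E'$, which carries $\pi_1(L)$.
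Pushing $E'$ across the ball removes inessential curves only, and does not change $[Q]$.
We repeat this until no inessential curve remains.

Now $\partial Y\cap V$ and $\partial Y\cap W$ consist of annuli, which alternate around $\partial Y$.
So $Q$ has an even number of boundary circles, and $\chi(Q)$ is even.
These annuli are incompressible in $V$ and $W$, since their cores are not meridians.
Thus a disk in $V$ or $W$ with boundary in $\Int Q$ can be made disjoint from them, and it then lies in $\Int Y$.
\end{proof}

\section{Families of sweep-outs}
\label{sec:families}

\subsection{Generic families of functions}
\label{subsec:generic}

We identify $\Sigma$ with a non-singular real algebraic surface in $\mathbb R^3$.
Let $u$ be the restriction of a polynomial to $\Sigma$, and suppose that the level $u^{-1}(t)$ contains only finitely many critical points.
Then the level is a finite graph.
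At a critical point $y$ it has an even number $2b(y)$ of prongs, and $u-t$ vanishes at $y$ to order at least $b(y)$.
Put
\[
\mu(u,t)=\sum_y\max\{b(y)-1,\,0\},
\]
where the sum is over the critical points on the level.
For a Morse function this is the number of saddles on the level.

\begin{lemma}
\label{lem:level}
Let $N=u^{-1}([t-\epsilon,t+\epsilon])$, where $\epsilon>0$ is small.
Then $\|N\|\leq\mu(u,t)$.
If some component of $N$ is not contained in a disk of $\Sigma$ and has an inessential boundary circle, then $\|N\|\leq\mu(u,t)-1$.
\end{lemma}

\begin{proof}
A component of $N$ that is contained in a disk contributes nothing to $\|N\|$.
Any other component is a regular neighborhood of a connected graph of Euler characteristic $-\sum(b(y)-1)$, the sum being over the critical points on that graph.
Its contribution to $\|N\|$ is $\sum(b(y)-1)$ minus the number of its inessential boundary circles.
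\end{proof}

\begin{lemma}
\label{lem:generic}
Let $k\geq0$.
A family of smooth functions on $\Sigma$, depending continuously in the $C^1$ topology on $x\in D^k$, can be uniformly $C^1$-approximated by a family $u_x$ of polynomials with the following properties.
Each level of each $u_x$ contains finitely many critical points, and there is a triangulation of $D^k$ such that, for every open simplex $\tau$,
\begin{enumerate}
\item there are continuous functions $t_1<\dots<t_n$ on $\tau$ whose values at $x$ form the union of $\{0\}$ and the set of critical values of $u_x$;
\item if $m\geq1$ and $u_x$ has a level with $\mu\geq m$ for every $x\in\tau$, then $\dim\tau\leq k-m+1$; and
\item if $m\geq1$ and $\mu(u_x,0)\geq m$ for every $x\in\tau$, then $\dim\tau\leq k-m$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use standard facts on semialgebraic sets; see \cite{BCR}.
Approximate the family by a polynomial $P(x,y)$.
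We put $u_x(y)=P(x,y)+R(y)$, where $R$ is a small polynomial of bounded degree, to be chosen.

Fix $r\leq k+2$ and integers $b_1,\dots,b_r$ between $2$ and $k+3$.
For given $x$, $t$ and distinct points $y_1,\dots,y_r\in\Sigma$, ask that $u_x-t$ vanish to order at least $b_i$ at each $y_i$.
If the bound on the degree is large, this imposes $\sum b_i(b_i+1)/2$ independent affine conditions on $R$.
Hence, for $R$ outside a semialgebraic set of positive codimension, the solutions $(x,t,y_1,\dots,y_r)$ form a set of dimension at most
\[
k+1+2r-\sum_i\frac{b_i(b_i+1)}2\ \leq\ k+1-\sum_i(b_i-1).
\]
In the same way, the solutions with $t=0$ form a set of dimension at most $k-\sum(b_i-1)$.
Choose $R$ so that these bounds hold for all of the finitely many tuples $(b_1,\dots,b_r)$.
Then each level contains at most $k+1$ critical points, each of order at most $k+2$.
The set of those $x$ for which some level has $\mu\geq m$ has dimension at most $k-m+1$, and the corresponding set for the level $0$ has dimension at most $k-m$.

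Finally, the pairs $(x,t)$ such that $t$ is $0$ or a critical value of $u_x$ form a semialgebraic set with finite fibers over $D^k$.
A cylindrical decomposition of this set gives a finite semialgebraic partition of $D^k$ over whose pieces (1) holds.
Take a semialgebraic triangulation compatible with the partition.
\end{proof}

For a regular value $t$ of $u_x$ we write $Q(x,t)=\{u_x\geq t\}\subset\Sigma$.
Its isotopy class is a locally constant function of $(x,t)$.
In particular it is constant when $x\in\tau$ and $t$ stays between two consecutive functions in (1).

\subsection{Moving disks into a ball}
\label{subsec:moving}

Let $\psi:S^{k-1}\to\D(\Sigma)$ be a simplicial map.
A {\it disk system} for $\psi$ assigns to each vertex $v$ of the image a disk $D_v$ in $V$ or $W$ with boundary $v$, in such a way that the disks of adjacent vertices are disjoint.
Disk systems exist: put the curves in minimal position and take least area disks for metrics with convex boundary \cite{MY}.
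In the situation of Lemma \ref{lem:clean}, if $\psi$ takes values in $\D(Q)$, the same construction in $V\cap Y$ and $W\cap Y$ gives a disk system in $\Int Y$.

\begin{lemma}
\label{lem:moving}
Let $O\subset L$ be a connected open set containing a disk system $\{D_v\}$ for $\psi$.
Let $U\subset O$ be a compact submanifold that meets $\Sigma$ in finitely many disks, disjoint from the curves $\partial D_v$, and let $B\subset U$ be an open ball.
Then there are a continuous family $h_x$, $x\in D^k$, of diffeomorphisms of $L$ supported in $O$, and a map $\psi'$ homotopic to $\psi$ within the image of $\psi$, such that
\begin{enumerate}
\item for $x\in S^{k-1}$, the point $\psi'(x)$ lies in a simplex all of whose vertices $v$ satisfy $D_v\subset h_x(B)$; and
\item for $x\in D^k$, the set $\Sigma\cap h_x(U)$ lies in a disjoint union of disks and annuli in $\Sigma$.
\end{enumerate}
Given a point outside $U$, $\Sigma$ and the disks $D_v$, we may assume that every $h_x$ fixes it.
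\end{lemma}

\begin{proof}
Choose disjoint arcs $\alpha_v\subset O$ from points of $B$ to points $y_v\in\Int D_v$.
We take them transverse to $\Sigma$, missing the curves $\partial D_w$, the set $U\cap\Sigma$ and the given point.
Let $A_v$ and $N_v$ be thin ball neighborhoods of $\alpha_v$ and $D_v$.
The balls $A_v$ are pairwise disjoint, and $N_v\cap N_w=\emptyset$ when $v$ and $w$ are adjacent.

Let $\varphi_v^s$, $0\leq s\leq1$, be an isotopy of the identity, supported in $A_v$, such that $\varphi_v^1(B)$ contains a small ball $B_v\subset A_v\cap N_v$ around $y_v$.
Let $e_v^s$ be an isotopy of the identity, supported in $N_v$, with $D_v\subset e_v^1(B_v)$.
Denote by $w_v(x)$ the barycentric coordinate of $\psi(x)$ at $v$, and put $\eta=1/(k+1)$.
For $x\in S^{k-1}$ and $0\leq\rho\leq1$, define
\[
h_{\rho x}=\prod_v e_v^{s_v}\circ\prod_v\varphi_v^{s_v},\qquad s_v=\rho\min\{1,\,w_v(x)/\eta\}.
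\]
Also put $h_0=\mathrm{id}$.
The vertices with $s_v>0$ span a simplex, so the factors in each product have disjoint supports.
If $\rho=1$ and $w_v(x)\geq\eta$, then $D_v\subset h_x(B)$.
Some coordinate $w_v(x)$ is at least $1/k>\eta$.
So we may define $\psi'(x)$ by normalizing the weights $\max\{w_v(x)-\eta,0\}$, and (1) holds.

The set $h_{\rho x}(U)$ lies in the union of $U$ and the balls $A_v$ and $N_v$ with $s_v>0$.
This union meets $\Sigma$ in disjoint disks and annuli, which proves (2).
\end{proof}

\subsection{Sweep-outs by tori}
\label{subsec:sweepouts}

A {\it sweep-out} is a smooth function $f:L\to[-2,4]$ such that $f^{-1}(-2)$ and $f^{-1}(4)$ are the cores of a genus one splitting, and all other levels are regular tori parallel to the Heegaard torus.
Given $\psi$ and a disk system, we take the upper core transverse to $\Sigma$ and disjoint from the curves $\partial D_v$.
We parametrize $f$ so that $U=\{f\geq1\}$ is a thin neighborhood of this core, and we choose $B\subset\{f>3\}$.

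Lemma \ref{lem:moving} then gives functions $f_x=f\circ h_x^{-1}$.
Let $u_x$ be an approximation of $f_x|_\Sigma$ as in Lemma \ref{lem:generic}, with $|u_x-f_x|<1/2$.
Using a collar of $\Sigma$, we extend $u_x$ to a function on $L$ that is $C^1$-close to $f_x$.
For a sufficiently good approximation we obtain the following, for regular values $t$ of $u_x$.
\begin{enumerate}
\item[(S1)] If $-1\leq t\leq2$, then $Q(x,t)$ is the intersection of $\Sigma$ with a standard solid torus whose boundary is transverse to $\Sigma$.
\item[(S2)] If $t\geq3/2$, then $\|Q(x,t)\|=0$.
\item[(S3)] If $x\in S^{k-1}$ and $t\leq2$, then $\psi'(x)\in\D(Q(x,t))$.
\end{enumerate}

\section{The connectivity of disk complexes}
\label{sec:connectivity}

\subsection{Subsurfaces in solid tori}
\label{subsec:solid_tori}

The following estimate is the main step.

\begin{proposition}
\label{prop:solid_torus}
Let $Y$ be a standard solid torus with $\partial Y$ transverse to $\Sigma$, and let $Q=\Sigma\cap Y$.
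If $[Q]\neq\Sigma$, then $\ind\D(Q)\geq\|Q\|/2$.
\end{proposition}

\begin{proof}
We use induction on $n=\|Q\|$.
There is nothing to prove for $n=0$.
Let $n>0$, so that $\partial Q$ has an essential component.
If a component of $\partial Q$ is a meridian, then $\D(Q)$ is a cone and we are done.
Otherwise we put $Y$ in the position of Lemma \ref{lem:clean}.
In particular $n$ is even.

Let $\psi:S^{k-1}\to\D(Q)$ be a simplicial map with $0\leq k\leq n/2-1$.
Choose a disk system in $O=\Int Y$ and a sweep-out with $Y=\{f\geq0\}$, and carry out the construction of Section \ref{subsec:sweepouts}.
The diffeomorphisms $h_x$ are supported in $\Int Y$.
So we may assume that $0$ is a regular value of every $u_x$, and that $Q(x,0)$ is isotopic to $Q$.

Let $z(x)$ be the least positive critical value of $u_x$ such that $\|Q(x,t)\|<n$ for $t$ slightly greater than $z(x)$.
By (S2) it exists and is at most $3/2$.
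For an open simplex $\tau$ of the triangulation, put
\[
Q_\tau=Q(x,z(x)+\epsilon),\qquad \delta_\tau=n-\|Q_\tau\|\geq1,
\]
where $x\in\tau$ and $\epsilon>0$ is small.
By Lemma \ref{lem:generic} (1), the isotopy class of $Q_\tau$ does not depend on $x$.
Note that $[Q_\tau]\neq\Sigma$ and $\D(Q_\tau)\subset\D(Q)$.

\smallskip

{\noindent \sc Claim 1.} If $\tau'$ is a face of $\tau$, then $\D(Q_{\tau'})\subset\D(Q_\tau)$.\\
{\it Proof of Claim 1.}
Take $x'\in\tau'$ and $t=z(x')+\epsilon$.
For $x\in\tau$ close to $x'$, the value $t$ is regular and $Q(x,t)$ is isotopic to $Q_{\tau'}$.
Hence $z(x)<t$, and $Q(x,t)$ is contained in a representative of $Q_\tau$.

\smallskip

{\noindent \sc Claim 2.} For every $\tau$ we have $\dim\tau<\ind\D(Q_\tau)$.\\
{\it Proof of Claim 2.}
By (F1) and Lemma \ref{lem:level}, we have $\mu(u_x,z(x))\geq\delta_\tau$ for all $x\in\tau$.
Lemma \ref{lem:generic} (2) gives
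\[
\dim\tau\leq k-\delta_\tau+1\leq\frac n2-\delta_\tau<\frac{n-\delta_\tau}2.
\]
By (S1) and the induction hypothesis, the last number is at most $\ind\D(Q_\tau)$.

\smallskip

By (S3) and Claim 1, the map $\psi'$ sends the closure of each simplex $\tau\subset S^{k-1}$ into $\D(Q_\tau)$.
We extend it over the remaining simplices in order of dimension, keeping this property.
Claim 1 shows that the boundary of $\tau$ is already mapped into $\D(Q_\tau)$, and Claim 2 provides the extension over $\tau$.
Thus $\psi'$, and hence $\psi$, extends to a map $D^k\to\D(Q)$.
\end{proof}

The proposition will give all but one dimension of the connectivity theorem.
The last dimension comes from the fact that the complement of $Y$ is a solid torus as well.

\begin{lemma}
\label{lem:annuli}
Let $Y$ and $Q$ be as in Proposition \ref{prop:solid_torus}, and suppose that $\|Q\|=2g-2$.
Then every map $\psi:S^{k-1}\to\D(Q)$ with $1\leq k\leq2g-2$ is null-homotopic in $\D(\Sigma)$.
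\end{lemma}

\begin{proof}
As before, we may assume that no component of $\partial Q$ is a meridian and that $Y$ is in the position of Lemma \ref{lem:clean}.
Then $\Sigma$ meets the solid torus $Y^*=\cl(L-Y)$ in annuli.
If their boundary circles bounded disks in $Y^*$, then Lemma \ref{lem:planar}, applied to such a disk or to a subdisk, would give a meridian parallel to a component of $\partial Q$.
So the annuli are incompressible in $Y^*$.
They are therefore boundary parallel, and some core of $Y^*$ is disjoint from them.
The exterior $Y'=D^2\times S^1$ of this core is a solid torus containing $Y\cup\Sigma$ in its interior.

Take $\psi$ simplicial, with a disk system in $\Int Y$.
Define $f:Y'\to\mathbb R$ by $f(y,\theta)=\sin\theta$.
Apply Lemma \ref{lem:moving} with $O=\Int Y'$, taking for $U$ a small ball in $\{f>1/2\}$ that misses $\Sigma$.
Approximate $f\circ h_x^{-1}|_\Sigma$ by a family $u_x$ as in Lemma \ref{lem:generic}, and put
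\[
P_\tau=\{|u_x|\geq\epsilon\}\subset\Sigma
\]
for $x\in\tau$ and small $\epsilon>0$.
As in Claim 1 above, $\D(P_{\tau'})\subset\D(P_\tau)$ when $\tau'$ is a face of $\tau$.
Also $\psi'(x)\in\D(P_\tau)$ when $x\in\tau\subset S^{k-1}$.
So it suffices to show that every $\D(P_\tau)$ is a cone.

Extend $u_x$ to a function on $Y'$ that is $C^1$-close to $f\circ h_x^{-1}$.
We see that $\partial P_\tau$ is the intersection of $\Sigma$ with four disjoint meridian disks of $Y'$, and that each component of $P_\tau$ lies in a $3$-ball.
If $\partial P_\tau$ has an essential component, then one of its components is a meridian by Lemma \ref{lem:planar}, and $\D(P_\tau)$ is a cone.

Suppose that all components of $\partial P_\tau$ are inessential.
By (F3) we have $[P_\tau]\neq\Sigma$, so $[P_\tau]$ is empty.
Then $N=\{|u_x|\leq\epsilon\}$ satisfies $\|N\|=2g-2$, and all of its boundary circles are inessential.
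By Lemma \ref{lem:level}, $\mu(u_x,0)\geq2g-1>k$ for every $x\in\tau$.
This contradicts Lemma \ref{lem:generic} (3).
\end{proof}

\subsection{Connectivity theorem}
\label{subsec:connectivity_theorem}

\begin{theorem}
\label{thm:connectivity}
Let $\Sigma$ be a Heegaard surface of genus $g\geq2$ of a lens space.
Then the disk complex $\D(\Sigma)$ is $(g-2)$-connected.
\end{theorem}

\begin{proof}
Let $\psi:S^{k-1}\to\D(\Sigma)$ be a simplicial map with $0\leq k\leq g-1$.
Choose a disk system and a sweep-out $f$ as in Section \ref{subsec:sweepouts}, with $O=L$.
We may assume that the lower core $K=f^{-1}(-2)$ contains a point $y_0$ outside $\Sigma$ and the disks, and that every $h_x$ fixes $y_0$.

\smallskip

{\noindent \sc Claim.} If $K\times D^2$ is a sufficiently thin neighborhood of $K$, then for all $x$ every loop in $\Sigma\cap h_x(K\times D^2)$ is null-homotopic in $\Sigma$.\\
{\it Proof of Claim.}
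Fix a bicollar of $\Sigma$.
By compactness of $D^k$, we can choose the neighborhood so thin that the following holds for all $x$.
The disk $h_x(\{y_0\}\times D^2)$ misses $\Sigma$, and each disk $h_x(\{y\}\times D^2)$ that meets $\Sigma$ lies in the bicollar.
A loop as in the claim then projects onto an arc or a point $J\subset K$.
It lies in the contractible set $h_x(J\times D^2)$, which is contained in the bicollar.

\smallskip

Reparametrize $f$ below the level $1$ so that $\{f\leq0\}$ lies in this neighborhood, and then choose $u_x$ as in Section \ref{subsec:sweepouts}.
By the claim, $[Q(x,t)]=\Sigma$ for all regular values $t\leq-1/2$.
Let $z(x)$ be the least critical value such that $[Q(x,t)]\neq\Sigma$ for $t$ slightly greater than $z(x)$.
Then $-1/2\leq z(x)\leq3/2$.
For $x\in\tau$, put
\[
Q_\tau=Q(x,z(x)+\epsilon),\qquad\delta_\tau=2g-2-\|Q_\tau\|\geq0 .
\]
As in the proof of Proposition \ref{prop:solid_torus}, we have $\D(Q_{\tau'})\subset\D(Q_\tau)$ for each face $\tau'$ of $\tau$, and $\psi'$ maps each simplex $\tau\subset S^{k-1}$ into $\D(Q_\tau)$.

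Consider $N=u_x^{-1}([z(x)-\epsilon,z(x)+\epsilon])$, for which $\|N\|=\delta_\tau$.
Since $[Q(x,t)]$ changes at the level $z(x)$, some component of $N$ is not contained in a disk.
This component has a boundary circle on the level $z(x)-\epsilon$, and all circles on that level are inessential.
So $\mu(u_x,z(x))\geq\delta_\tau+1$ by Lemma \ref{lem:level}.
Lemma \ref{lem:generic} (2) and Proposition \ref{prop:solid_torus} now give
\[
\dim\tau\leq k-\delta_\tau\leq g-1-\delta_\tau,\qquad \ind\D(Q_\tau)\geq g-1-\frac{\delta_\tau}2 .
\]
Hence $\dim\tau<\ind\D(Q_\tau)$, except possibly when $\delta_\tau=0$ and $\dim\tau=k=g-1$.

We extend $\psi'$ over all the non-exceptional simplices as before, mapping $\tau$ into $\D(Q_\tau)$.
An exceptional simplex $\tau$ is not a face of any other simplex.
Its boundary is mapped into $\D(Q_\tau)$, where $\|Q_\tau\|=2g-2$, so the map extends over $\tau$ in $\D(\Sigma)$ by Lemma \ref{lem:annuli}.
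Thus $\psi$ extends over $D^k$.
\end{proof}

\section{The topological index of Heegaard surfaces of lens spaces}
\label{sec:index}

\subsection{A chain of tori}
\label{subsec:chain}

The vertices of the Farey graph are the slopes on a torus $T$, and two slopes are adjacent if they intersect once.
We write $d$ for the distance in this graph.
If two slopes intersect at most $i$ times, where $i\leq2$, then their distance is at most $i$.

Write $L=R_0\cup(T\times[1,g])\cup R_g$, where $R_0$ and $R_g$ are solid tori attached along $T\times\{1\}$ and $T\times\{g\}$.
Let $m_-$ and $m_+$ be their meridian slopes, so that $d(p,q)=d(m_-,m_+)$.
In suitable coordinates these slopes are $1/0$ and $q/p$.

Choose small disjoint disks $E_1,\dots,E_{g-1}$ in $T$, and put
\[
R_j=(T-\Int E_j)\times[j,j+1]\qquad(1\leq j\leq g-1).
\]
The tube $E_j\times[j,j+1]$ joins $R_{j-1}$ to $R_{j+1}$.
Let $V$ be the union of the $R_j$ with $j$ even and the tubes with $j$ odd, and let $W$ be the union of the other regions and tubes.
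Each of $V$ and $W$ is a boundary connected sum of handlebodies.
Their common boundary $\Sigma$ consists of the $g$ tori $T\times\{i\}$ joined by $g-1$ tubes.
So $\Sigma$ is a Heegaard surface of genus $g$, and by \cite{BO} it is the only one up to isotopy.

Let $\Delta_j=E_j\times\{j+1/2\}$ and $\sigma_j=\partial\Delta_j$.
The meridians $\sigma_j$ cut $\Sigma$ into holed tori $F_1,\dots,F_g$, where $F_i$ is bounded by those of $\sigma_{i-1}$ and $\sigma_i$ that exist.
Filling the holes identifies each $F_i$ with $T$.
Cutting $V$ and $W$ along the disks $\Delta_j$ gives copies of the regions $R_j$, which we denote by the same symbols.
For $1\leq j\leq g-1$, the bottom and top faces of $R_j$ are $F_j\cup\Delta_{j-1}$ and $F_{j+1}\cup\Delta_{j+1}$, where $\Delta_0$ and $\Delta_g$ are empty.

\begin{lemma}
\label{lem:rectangle}
Let $T^\circ$ be a one-holed torus, and let $D$ be a properly embedded disk in $T^\circ\times[0,1]$.
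Suppose that $\partial D$ consists of $n\geq1$ arcs in the bottom face, $n$ arcs in the top face and $2n$ vertical arcs.
\begin{enumerate}
\item If $n=1$, then the bottom and top arcs are properly homotopic in $T^\circ$.
\item If $n\geq2$ and one of the $2n$ horizontal arcs is specified, then among the others there are a bottom arc and a top arc that are properly homotopic to disjoint arcs in $T^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Perturb $D$ so that the height is a Morse function on it, with distinct critical values and no critical points near $\partial D$.
Each regular level consists of $n$ arcs and some circles.
The circles bound disks in $D$, so they are null-homotopic in $T^\circ$.
Hence the proper homotopy class of a level arc can change only at a saddle where two distinct arcs meet.
At such a saddle, the two arcs just below and the two arcs just above are isotopic to the four frontier arcs of a neighborhood of the singular component.
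In particular these four arcs can be made disjoint.

Form the graph whose points are the components of levels that meet $\partial D$.
It is connected, and it is a tree because every arc separates $D$.
Its leaves are the $2n$ horizontal arcs of $\partial D$.
Its other vertices are the saddles just described, and each of them has two lower and two upper edges.
So there are $n-1$ such vertices.

For $n=1$ the tree is a single edge, which gives (1).
For $n=2$ all four leaves are adjacent to one vertex, which gives (2).
For $n\geq3$ there are two vertices each adjacent to three leaves, and one of them is not adjacent to the specified leaf.
Its three leaves include a bottom arc and a top arc.
\end{proof}

\subsection{A map to the boundary of a simplex}
\label{subsec:labels}

Fix a hyperbolic metric on $\Sigma$, and represent all meridians, including the $\sigma_j$, by geodesics.
Let $c$ be a meridian.

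A component of $c\cap F_i$ with both ends on $\sigma_j$ is called a {\it $j$-loop}.
Closing it up through the filled hole gives a simple closed curve in $T$.
If this curve is essential, we say that the loop is {\it sloped}, and we give it the slope of the curve.
Otherwise, since the loop is not boundary parallel in $F_i$, it cuts off an annulus containing the other boundary circle of $F_i$.
We then say that the loop {\it surrounds} that circle.

A {\it pair} in $F_i$ consists of two components of $c\cap F_i$, each joining the two boundary circles of $F_i$.
Closing it up through both holes gives a simple closed curve in $T$.
The pair is {\it sloped} if this curve is essential.

For $1\leq j\leq g-1$, we say that $c$ {\it blocks} $j$ if $c=\sigma_j$ or if a loop of $c$ surrounds $\sigma_j$.
We say that $c$ {\it carries} $j$ if one of the following holds.
\begin{enumerate}
\item[(a)] There are sloped $j$-loops of $c$ in both $F_j$ and $F_{j+1}$ whose slopes are at distance at most one.
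\item[(b)] There are a sloped $j$-loop of $c$ in one of $F_j$ and $F_{j+1}$, and a sloped pair of $c$ in the other, with the same slope.
\end{enumerate}
Finally, $c$ {\it carries} $0$ if $c\cap F_1$ contains a loop or a closed curve of slope $m_-$.
Similarly, $c$ {\it carries} $g$ if $c\cap F_g$ contains a loop or a closed curve of slope $m_+$.
Put
\[
\Lambda(c)=\{j : c\text{ carries }j\}\cup\{j+1: c\text{ blocks }j\}\subset\{0,1,\dots,g\}.
\]
Let $K$ be a core of $R_0$.
We denote by $\D'$ the full subcomplex of $\D(\Sigma)$ spanned by the meridians that bound a disk in $V$ or $W$ disjoint from $K$.

\begin{lemma}
\label{lem:nonempty}
The set $\Lambda(c)$ is non-empty for every meridian $c$.
If $c$ is a vertex of $\D'$, then $\Lambda(c)$ contains a non-zero element.
\end{lemma}

\begin{proof}
This is clear if $c$ is one of the $\sigma_j$, so assume that it is not.
Let $D$ be a disk in $V$ or $W$ bounded by $c$, disjoint from $K$ if $c$ is a vertex of $\D'$.
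By cutting and pasting away from $K$, we may assume that $D$ meets the disks $\Delta_i$ of its own handlebody only in arcs.
Let $C$ be an outermost subdisk of $D$ cut off by these arcs, or let $C=D$ if there are none.
Then $C$ lies in some $R_j$.

Suppose that $j=0$ or $j=g$.
Then $c\cap\partial C$ is an essential arc or a non-peripheral curve in a one-holed torus.
So $C$ is a meridian disk of the solid torus $R_j$, and $c$ carries $j$.
The case $j=0$ does not occur if $D$ misses $K$.

Suppose that $1\leq j\leq g-1$.
If $\partial C$ missed $\sigma_j$, it would lie in a face of $R_j$ and hence bound a disk in that face.
Then $c\cap\partial C$ would be trivial or boundary parallel in $F_j$ or $F_{j+1}$, which is impossible.
So $\sigma_j$ cuts $\partial C$ into $n\geq1$ bottom arcs and $n$ top arcs.
All but at most one of them are $j$-loops of $c$.
The exceptional arc, if there is one, is a pair of $c$ joined by an arc in $\Delta_{j-1}$ or $\Delta_{j+1}$.

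If one of these loops is not sloped, then $c$ blocks $j-1$ or $j+1$, and $\Lambda(c)$ has a non-zero element.
Otherwise we apply Lemma \ref{lem:rectangle}, specifying the exceptional arc if there is one.
Disjoint essential arcs in a one-holed torus have slopes at distance at most one.
So (a) holds if $n\geq2$, and (a) or (b) holds if $n=1$.
Thus $c$ carries $j$.
\end{proof}

\begin{lemma}
\label{lem:simplex}
Let $\kappa$ be a simplex of $\D(\Sigma)$.
\begin{enumerate}
\item If a vertex of $\kappa$ blocks $j$, then no vertex of $\kappa$ carries $j$.
\item If each of $0,1,\dots,g$ is carried by a vertex of $\kappa$, then $d(p,q)\leq g+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\sigma_j$ is a vertex of $\kappa$, then no vertex has a $j$-loop.
Suppose that a loop surrounds $\sigma_j$ in $F$, where $F$ is $F_j$ or $F_{j+1}$, and let $A$ be the annulus that it cuts off.
All arcs of $\kappa$ in $F$ with an end on $\sigma_j$ lie in $A$.
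The union of $A$ and the two filled holes is a disk in $T$.
So $F$ contains neither a sloped $j$-loop nor a sloped pair of $\kappa$, and both (a) and (b) fail.

(2) For $1\leq j\leq g-1$, choose loops, or a loop and a pair, which show that $j$ is carried.
Let $a_j$ be the slope of the one in $F_j$, and $b_j$ the slope of the one in $F_{j+1}$.
Put $\nu_j=0$ in case (a) and $\nu_j=1$ in case (b).
Then $\nu_j$ is the number of pairs chosen for $j$, and $d(a_j,b_j)\leq1-\nu_j$.

For $2\leq i\leq g-1$, compare the two closed curves in $T$ that define $b_{i-1}$ and $a_i$.
After a push-off, they can meet only inside the filled holes, and at most once in each.
An $(i-1)$-loop and an $i$-loop pass through different holes, while a pair passes through both.
So $d(b_{i-1},a_i)$ is at most the number of pairs among the two.
Each chosen pair lies in exactly one $F_i$, and hence
\[
\sum_{i=2}^{g-1}d(b_{i-1},a_i)\leq\sum_{j=1}^{g-1}\nu_j .
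\]
Since $F_1$ and $F_g$ have one hole each, the same comparison gives $d(m_-,a_1)\leq1$ and $d(b_{g-1},m_+)\leq1$.
Adding up, we obtain $d(m_-,m_+)\leq2+(g-1)$.
\end{proof}

Let $\mathbf\Delta$ be the $g$-simplex with vertices $0,1,\dots,g$.
Define a simplicial map $\lambda:\D(\Sigma)\to\mathbf\Delta$ by $\lambda(c)=\max\Lambda(c)$.
By Lemma \ref{lem:nonempty}, it maps $\D'$ into the face opposite to the vertex $0$.

\begin{lemma}
\label{lem:boundary}
If $d(p,q)\geq g+2$, then the image of $\lambda$ lies in $\partial\mathbf\Delta$.
\end{lemma}

\begin{proof}
Suppose that a simplex $\kappa$ is mapped onto $\mathbf\Delta$.
If no vertex of $\kappa$ blocks anything, then every index is carried, contrary to Lemma \ref{lem:simplex} (2).
Otherwise let $j$ be the least index blocked by a vertex of $\kappa$.
No vertex blocks $j-1$, and no vertex carries $j$ by Lemma \ref{lem:simplex} (1).
So $\lambda$ does not take the value $j$ on $\kappa$, a contradiction.
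\end{proof}

\subsection{An essential sphere}
\label{subsec:sphere}

Fix a path in the Farey graph from $m_-$ to $m_+$, and a flat metric on $T$.
For a slope $r$ on the path, let $\ell_j(r)$ be the closed geodesic of slope $r$ through the center of $E_j$.
We choose the centers in general position and the disks $E_j$ small and round, so that $\ell_j(r)$ misses $E_i$ for all $i\neq j$.
For $1\leq j\leq g-1$, define a disk
\[
D_j(r)=(\ell_j(r)-\Int E_j)\times[j,j+1]\subset R_j,
\]
and let $v_j(r)=\partial D_j(r)$.
This is a vertex of $\D'$.
It misses $\sigma_i$ for $i\neq j$, and it consists of two $j$-loops of slope $r$.
For fixed $r$ the disks $D_j(r)$ are pairwise disjoint.
If $r$ and $r'$ are adjacent, then $D_i(r)\cap D_j(r')$ is a single point when $|i-j|=1$, and is empty otherwise.

Let $\mathcal O$ be the join of $g-1$ two-point sets $\{x_j,y_j\}$, which is a sphere of dimension $g-2$.
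Its simplices correspond to the pairs $(I,J)$ of disjoint subsets of $\{1,\dots,g-1\}$, not both empty.
The simplex $(I,J)$ has vertices $x_i$, $i\in I$, and $y_j$, $j\in J$.
Define a simplicial map $\phi_r:\mathcal O\to\D'$ by $\phi_r(x_j)=v_j(r)$ and $\phi_r(y_j)=\sigma_j$.

\begin{lemma}
\label{lem:homotopy}
If $r$ and $r'$ are consecutive slopes on the path, then $\phi_r$ and $\phi_{r'}$ are homotopic in $\D'$.
\end{lemma}

\begin{proof}
For $I\subset\{1,\dots,g-1\}$, let $P_I$ be a thin regular neighborhood in $\Sigma$ of the union of the curves $v_i(r)$ and $v_i(r')$, $i\in I$.
Let $\Theta(I,J)$ be the full subcomplex of $\D'$ spanned by the curves $\sigma_j$, $j\in J$, and the vertices of $\D'$ that can be isotoped into $P_I$.
These complexes increase with $(I,J)$, and both maps send the simplex $(I,J)$ into $\Theta(I,J)$.
So it suffices to show that each $\Theta(I,J)$ is contractible.

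If $j\in J$, then $\Theta(I,J)$ is a cone with apex $\sigma_j$.
Suppose that $J$ is empty.
Each component of the union of the disks $D_i(r)$ and $D_i(r')$, $i\in I$, is a chain of disks in which consecutive disks meet in one point.
Hence this union has a regular neighborhood $\mathcal B$ in $L-K$ that consists of $3$-balls and satisfies $\mathcal B\cap\Sigma=P_I$.

The surface $P_I$ contains essential curves, and $[P_I]\neq\Sigma$ by (F3).
So $\partial P_I$ has an essential component.
By Lemma \ref{lem:planar}, a component that is innermost on $\partial\mathcal B$ among the essential ones is a vertex of $\D'$.
The complex $\Theta(I,\emptyset)$ is a cone with this apex.
\end{proof}

\begin{theorem}
\label{thm:index}
Let $g\geq2$, and let $L(p,q)$ be a lens space with $d(p,q)\geq g+2$.
Let $\Sigma$ be its Heegaard surface of genus $g$.
Then $S^{g-1}$ is a homotopy retract of $\D(\Sigma)$, and $\Sigma$ is topologically minimal of index exactly $g$.
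\end{theorem}

\begin{proof}
Let $v_-\subset F_1$ be a meridian of $R_0$ disjoint from $v_1(m_-)$, and let $v_+\subset F_g$ be a meridian of $R_g$ disjoint from $v_{g-1}(m_+)$.
Then $\phi_{m_-}$ extends over the cone on $\mathcal O$ by sending the apex to $v_-$.
In the same way $\phi_{m_+}$ extends by sending the apex to $v_+$, which is a vertex of $\D'$.
By Lemma \ref{lem:homotopy}, the map $\phi_{m_-}$ is therefore null-homotopic in $\D'$.
Gluing this null-homotopy to the cone with apex $v_-$, we obtain a map
\[
\Phi:S^{g-1}\to\D(\Sigma).
\]

By Lemma \ref{lem:boundary}, the composition $\lambda\circ\Phi$ takes values in $\partial\mathbf\Delta$.
We compute its degree over the face spanned by $0,1,\dots,g-1$.
The hemisphere that is mapped into $\D'$ goes into the face opposite to $0$, and contributes nothing.
On the other hemisphere the map is simplicial, with
\[
\lambda(v_-)=0,\qquad\lambda(v_j(m_-))=j,\qquad\lambda(\sigma_j)=j+1.
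\]
The cone on a top-dimensional simplex $(I,J)$ is thus mapped onto the face spanned by $\{0\}\cup I\cup(J+1)$.
If $J$ is non-empty, this set does not contain $\min J$.
So exactly one simplex, the one with $J$ empty, covers the chosen face, and $\lambda\circ\Phi$ has degree $\pm1$.

Therefore $S^{g-1}$ is a homotopy retract of $\D(\Sigma)$, and $\ind\D(\Sigma)\leq g$.
The opposite inequality is Theorem \ref{thm:connectivity}.
\end{proof}

\begin{corollary}
\label{cor:examples}
Suppose that $q/p=[0;a_1,a_2,\dots,a_n]$ with all $a_i\geq2$.
Then, for every $g$ with $2\leq g\leq n-1$, the genus-$g$ Heegaard surface of $L(p,q)$ has topological index $g$.
In particular, the connectivity in Theorem \ref{thm:connectivity} is best possible in every genus.
\end{corollary}

\begin{proof}
Let $c_{-1}=1/0$, $c_0=0/1$, $c_1,\dots,c_n=q/p$ be the convergents.
For $i\geq1$, every path in the Farey graph from $1/0$ to $c_i$ passes through $c_{i-1}$ or $c_{i-2}$.
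The slope $c_i$ is adjacent to $c_{i-1}$, and it is not adjacent to $c_{i-2}$, which it intersects $a_i\geq2$ times.
By induction $d(1/0,c_i)=i+1$.
So $d(p,q)=n+1$, and Theorem \ref{thm:index} applies.
\end{proof}

\end{document}
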